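# A Short Proof of Truthful Convergence for Learning Agents in Peer Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peer prediction mechanisms pay for unverifiable information by comparing the reports of different agents. Their classical guarantees concern equilibria, and do not say whether agents who learn from their payments will come to report truthfully. Feng, Yu and Chen proved that in the sequential Correlated Agreement (CA) mechanism they do, up to a common relabeling of the signals, for a broad family of reward-based learning algorithms. We give a short, elementary proof of their theorem at full strength. The accumulated rewards form a Markov chain on $\mathbb Z^2$, and one explicit potential function of this chain has exponentially decaying expectation. Markov's inequality and a union bound then finish the proof. The argument also bounds the tail of the convergence time, and it applies whenever the signals have positive covariance.

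## 1 Introduction

A platform that collects labels, grades or reviews often has no way to check them. Peer prediction [11] addresses this by scoring each report against the reports of other agents. In the Correlated Agreement (CA) mechanism [2, 12], an agent gains by matching her peer on the same task and loses by matching him on a different task. Truth-telling is then an equilibrium, but so is ignoring one's signal. It therefore matters which behavior agents settle on when they adapt to past payments.

Feng, Yu and Chen [4] answered this question for two agents with binary signals who choose their strategies according to their accumulated rewards. Almost surely, from some round on, either both agents always tell the truth or both always flip their signals. We work with the revised statement of their theorem. It includes a summability condition, which they added after Sergey Alexeev identified a problem with the conference version.

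To our knowledge, theirs is the only earlier proof. It consists of ten lemmas and a concluding argument. It divides the reward space into bad, intermediate and good regions, and estimates the drift over long blocks of rounds. It then builds three sub- or supermartingales from stopping times, applies the Azuma–Hoeffding inequality to each, and ends with a conditional Borel–Cantelli lemma.

Our proof has four short lemmas and uses no stopping times, martingale theorems or concentration results. It rests on three observations.

1. The parity of an agent's accumulated reward for truth-telling reveals her peer's last report. The whole game is therefore a Markov chain on $\mathbb Z^2$.
2. After a correction of size less than one, this reward has an exact one-round drift that depends only on the peer's current mixed strategy. Drift estimates over blocks become unnecessary.
3. A single potential function contracts in expectation outside a finite set, whether the agents currently favor the same option or opposite ones. Escaping disagreement and sustaining agreement become one inequality.

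We also obtain a tail bound on the convergence time, which is exponential for the multiplicative weights algorithm.

**Related Works.** We draw on work about learning agents and on drift methods for Markov chains.

**Learning in Peer Prediction and Games.** Shnayder, Frongillo and Parkes [13] studied peer prediction empirically under replicator dynamics. The model and the convergence theorem are due to [4], and we keep several of their ideas. The identities among the four accumulated rewards are theirs. They also use a parity argument, to show that an informative option is always played with probability at least $1/4$. Our Lemma 4.4 is a shorter, qualitative form of the two-phase path in their Step 3. As they do, we deduce convergence from linear growth of the rewards. We prove everything we use. For normal-form games, d'Andrea, Gensbittel and Renault [1] treat exponential weights with constant learning rates as a Markov chain and prove convergence in strong coordination games. Their model has no private signals or lagged payments.

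**Drift Methods.** Potential functions for Markov chains go back to Foster [5], and exponentiating a process with drift is a standard device [6]. Bounded corrections to the drift are familiar from random walks on strips [3, 7]. Our Lemma 4.5 combines two standard techniques, truncating a potential and summing its iterates [10]. Its conclusion is a form of geometric transience, which Mao and Song [8] study in general. See [9] for a survey of such methods. Our contribution is the reduction to a Markov chain and the choice of potential.

## 2 Peer Prediction Settings

We use the model of [4], with the bits $0,1$ renamed $-1,+1$. In round $t\ge1$, Alice and Bob observe signals $X_t,Y_t\in\{\pm1\}$ and submit reports $\hat X_t,\hat Y_t\in\{\pm1\}$.

**Assumption 2.1** (A priori similar tasks). The pairs $(X_t,Y_t)$ are independent copies of a pair $(X,Y)$, and all four probabilities $p_{xy}=\Pr\{X=x,Y=y\}$ are positive.

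**Assumption 2.2** (Positively correlated signals). $\min\{p_{++},p_{--}\}>\max\{p_{+-},p_{-+}\}$.

Put $\mu_X=\mathbb E X$, $\mu_Y=\mathbb E Y$ and
$$\kappa=\tfrac12\operatorname{Cov}(X,Y)=2(p_{++}p_{--}-p_{+-}p_{-+}).$$
Then $0<\kappa\le\frac12$. Positivity of $\kappa$ by itself implies $p_{++},p_{--}>0$ and $|\mu_X|,|\mu_Y|<1$.

With the convention $\hat X_0=\hat Y_0=-1$, the *sequential CA mechanism* pays Alice
$$\mathbb I[\hat X_t=\hat Y_t]-\mathbb I[\hat X_t=\hat Y_{t-1}]=\tfrac12\hat X_t(\hat Y_t-\hat Y_{t-1})$$
in round $t$, and pays Bob $\frac12\hat Y_t(\hat X_t-\hat X_{t-1})$. In each round, an agent forms a report by applying one of four *options* to the signal:
$$\mathrm{opt}_1(x)=x,\qquad \mathrm{opt}_2(x)=-x,\qquad \mathrm{opt}_3(x)=1,\qquad \mathrm{opt}_4(x)=-1.$$
For $\sigma\in\{\pm1\}$, *option $\sigma$* means $x\mapsto\sigma x$. Thus option $+1$ is truth-telling and option $-1$ is flipping.

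**Definition 2.3.** The *convergence time* $T$ is the least $n\ge0$ such that, for some $\sigma\in\{\pm1\}$, both agents play option $\sigma$ in every round after $n$. If there is no such $n$, then $T=\infty$. The mechanism achieves *truthful convergence* if $T<\infty$ almost surely.

## 3 Reward-based Online Learning Algorithms

The *accumulated rewards* of $\mathrm{opt}_i$ for Alice and for Bob are what that option would have earned against the peer's actual reports:
$$R_{i,t}=\sum_{j=1}^t\tfrac12\,\mathrm{opt}_i(X_j)(\hat Y_j-\hat Y_{j-1}),\qquad S_{i,t}=\sum_{j=1}^t\tfrac12\,\mathrm{opt}_i(Y_j)(\hat X_j-\hat X_{j-1}).\tag{1}$$

The agents have *update functions* $f$ and $g$, which map $\mathbb R^4$ to probability vectors on the four options. In round $t+1$, Alice draws her option from $f(R_{1,t},\dots,R_{4,t})$ and Bob draws his from $g(S_{1,t},\dots,S_{4,t})$. Given the history, these two draws and the new signal pair are mutually independent, and the pair has the law of $(X,Y)$.

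The *lead* of coordinate $i$ in $w\in\mathbb R^4$ is $d_i(w)=w_i-\max_{j\ne i}w_j$. The following assumptions of [4] apply to each $k\in\{f,g\}$.

**Assumption 3.1** (Exchangeability). Permuting the coordinates of $w$ permutes those of $k(w)$ in the same way.

**Assumption 3.2** (Order preservation). If $w_i\ge w_j$, then $k_i(w)\ge k_j(w)$.

**Assumption 3.3** (Full exploitation). $k_1(w)\to1$ as $d_1(w)\to\infty$.

**Assumption 3.4** (Summability). There is a nonincreasing $q_k:(0,\infty)\to[0,1]$ with $\int_1^\infty q_k(x)\,dx<\infty$ such that $1-k_i(w)\le q_k(d_i(w))$ whenever $d_i(w)>0$.

By exchangeability, full exploitation holds for every coordinate. Call an option a *leader* if its accumulated reward is maximal. By order preservation, a leader is at least as likely to be played as any other option, so its probability is at least $1/4$.

## 4 Truthful Convergence of the CA Mechanism

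The first assertion below is Theorem 4.1 of [4]. The tail bound is a by-product of our proof.

**Theorem 4.1.** *Under Assumptions 2.1, 2.2 and 3.1–3.4, the sequential CA mechanism achieves truthful convergence. Moreover, there are $C,c>0$ and $\gamma\in(0,1)$, depending on $f$, $g$ and the signal distribution, such that for all $n\ge1$,*
$$\Pr\{T>n\}\le\sum_{t\ge n}\bigl(C\gamma^t+q_f(ct)+q_g(ct)\bigr).\tag{2}$$

We begin with a property of the mechanism. Payments involve two consecutive rounds, and for that reason the reward process is treated as non-Markovian in [4]. However, the last reports can be read off from the rewards. Write $R_t=R_{1,t}$ and $S_t=S_{1,t}$, and let $\bar r\in\{0,1\}$ denote the parity of an integer $r$.

**Lemma 4.2.** *After round $t$, Alice's reward vector is $(R_t,-R_t,\bar R_t,-\bar R_t)$ and Bob's is $(S_t,-S_t,\bar S_t,-\bar S_t)$. The last reports are $\hat Y_t=2\bar R_t-1$ and $\hat X_t=2\bar S_t-1$. The process $Z_t=(R_t,S_t)$ is a time-homogeneous Markov chain, starting at $(0,0)$, in which each coordinate moves by at most $1$ per round.*

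A *state* is a point $(R,S)$ that the chain visits with positive probability. Since $\bar R\le\min\{1,|R|\}$, the lemma gives the following for Alice, and likewise for Bob:
$$\text{if }\sigma R\ge0,\text{ then option }\sigma\text{ is a leader, with lead at least }|R|-1.\tag{3}$$

Our goal is therefore linear growth of the *common margin*
$$M=\max_{\sigma=\pm1}\min\{\sigma R,\sigma S\}.$$
We obtain it in three steps. All proofs are in Appendix A. For a function $h$ on states, write $Ph(z)$ for its expected value one round after state $z$. This is a finite sum.

### Step 1: A Potential That Contracts Outside a Finite Set

Define the corrected rewards
$$U=R-\mu_X\bar R,\qquad V=S-\mu_Y\bar S.$$
The correction amounts to centering the signals in (1). Since $|\mu_X|<1$, we have $|U-R|<1$, and $U$ has the same sign as $R$. The same holds for $V$ and $S$. With $\theta=\kappa/32$, our potential is
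$$\Phi=\min_{\sigma=\pm1}\bigl(e^{-\theta\sigma U}+e^{-\theta\sigma V}\bigr).$$
A sum of two positive terms lies between the larger term and twice that term, so
$$e^{-\theta(M+1)}\le\Phi\le2e^{-\theta(M-1)}.\tag{4}$$

**Lemma 4.3.** *There is a finite set of states $F$ such that $P\Phi\le(1-4\theta^2)\Phi$ outside $F$.*

Intuitively, the agent whose reward is farther from zero nearly always plays her leader. This pulls her peer's reward in her direction, and her peer's term is the larger of the two in $\Phi$.

### Step 2: Reaching a Large Margin

Inside $F$ the drift need not help, so we use the randomness of the signals.

**Lemma 4.4.** *From every state and for every $N$, the chain reaches a state with $M\ge N$ with positive probability.*

No bound on this probability, or on the number of rounds, is needed.

### Step 3: From Contraction to Truthful Convergence

Lemma 4.4 lets us add a bounded function to $\Phi$ so that the sum contracts at every state, including those in $F$. This gives the following estimate.

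**Lemma 4.5.** *There are $C_0>0$ and $\rho\in(0,1)$ such that $\mathbb E\,\Phi(Z_t)\le C_0\rho^t$ for all $t\ge0$.*

By (4) and Markov's inequality, the margin at time $t$ is then at least linear in $t$, except with exponentially small probability. A union bound over rounds gives Theorem 4.1.

**Remark 4.6.** The proof uses only that the signal pairs are i.i.d. with $\kappa>0$. For example, [4] notes that its simulation code samples $(p_{--},p_{-+},p_{+-},p_{++})=(0.4,0.2,0.2,0.2)$, which violates Assumption 2.2. This distribution has $\kappa=0.08$, so the conclusions of Theorem 4.1 hold for it too.

**Remark 4.7.** For multiplicative weights, $k_i(w)$ is proportional to $e^{\beta w_i}$ with $\beta>0$. As observed in [4], one may take $q_k(x)=\min\{1,3e^{-\beta x}\}$. For Follow the Leader, and for Follow the Perturbed Leader with bounded noise, one may take $q_k(x)=0$ for large $x$. For any pair of these algorithms, (2) shows that $T$ has an exponential tail.

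## 5 Conclusions

Truthful convergence in the sequential CA mechanism follows from a first-moment bound on one potential function. The same bound controls the convergence time and covers all binary signals with positive covariance. Our constants depend on how the agents behave on the finite set $F$, and we have not tried to optimize them. Finding their true order for specific algorithms is a natural next question. Another is whether a similar potential exists for larger signal spaces.

## Appendix A: Proofs and Details of Section 4

When a state $(R,S)$ is fixed, $\hat X,\hat Y$ denote the last reports and primes denote values in the next round.

### A.1 Proof of Lemma 4.2

By (1), $R_{2,t}=-R_t$ and $R_{4,t}=-R_{3,t}$, and the sum defining $R_{3,t}$ telescopes to $(\hat Y_t+1)/2\in\{0,1\}$. Both $R_t$ and $R_{3,t}$ start at $0$. Each moves by $\pm1$ when Bob changes his report and stays put otherwise. They thus have the same parity, so $R_{3,t}=\bar R_t$. Bob's rewards are handled in the same way.

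It follows that $Z_t$ determines both agents' mixed strategies and last reports. By (1), the law of $Z_{t+1}$ given the history is then a fixed function of $Z_t$. ∎

### A.2 Proof of Lemma 4.3

Fix a state, and put $a=f_1-f_2$ and $b=g_1-g_2$, evaluated at the current reward vectors. By (1) and Lemma 4.2,
$$U'-U=\tfrac12(X'-\mu_X)(\hat Y'-\hat Y),$$
so $|U'-U|\le2$. The factor $X'-\mu_X$ has mean zero, $\hat Y$ is fixed, and Bob's option is independent of the new signals. Given that he plays $\mathrm{opt}_1,\dots,\mathrm{opt}_4$, the mean of $U'-U$ is therefore $\kappa,-\kappa,0,0$, respectively. The same reasoning applies to $V$, so
$$\mathbb E[U'-U]=\kappa b,\qquad\mathbb E[V'-V]=\kappa a.$$

Exchanging the agents if necessary, assume $|U|\ge|V|$. Choose $\sigma$ with $\sigma U=|U|$, and put $A=e^{-\theta\sigma U}$ and $B=e^{-\theta\sigma V}$. Then $A\le B$ and $AB\le1$. The latter gives $A+B\le A^{-1}+B^{-1}$, so $\Phi=A+B\le2B$.

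Bound the next value of $\Phi$ by keeping the same $\sigma$, and use $e^x\le1+x+x^2$ for $|x|\le1$. This gives
$$P\Phi\le A\,\mathbb Ee^{-\theta\sigma(U'-U)}+B\,\mathbb Ee^{-\theta\sigma(V'-V)}\le(1+4\theta^2)\Phi-\theta\kappa(\sigma bA+\sigma aB).$$

Outside a finite set of states, $|U|=\max\{|U|,|V|\}$ is so large that $A\le\frac14$ and, by (3) and full exploitation, $\sigma a\ge\frac34$. At such states we also have $\sigma bA\ge-B/4$:

- If $\sigma V\ge0$, then option $\sigma$ is a leader for Bob by (3), so $\sigma b\ge0$.
- If $\sigma V<0$, then $B>1$, so $\sigma bA\ge-\frac14\ge-B/4$.

Hence $\sigma bA+\sigma aB\ge B/2\ge\Phi/4$. Since $\theta\kappa/4=8\theta^2$, we get $P\Phi\le(1-4\theta^2)\Phi$. ∎

### A.3 Proof of Lemma 4.4

Take signs $\sigma,\tau$ with $\sigma R\ge0$ and $\tau S\ge0$, and any $\xi\in\{\pm1\}$. By (3), with probability at least $p_{\xi\xi}/16>0$, both new signals equal $\xi$, Alice plays option $\sigma$, and Bob plays option $\tau$. In such a round,
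$$R'-R=\tfrac12(\tau-\xi\hat Y)\in\{0,\tau\},\qquad S'-S=\tfrac12(\sigma-\xi\hat X)\in\{0,\sigma\}.$$
By choosing $\xi$, we can make whichever of the two increments we wish nonzero.

While $RS<0$ we have $\tau=-\sigma$, so such a round decreases $|R|+|S|$. Finitely many of them therefore lead to $RS\ge0$. From there on we can keep $\sigma=\tau$ fixed. Each round then decreases neither $\sigma R$ nor $\sigma S$, and increases the one we choose. After $2N$ more rounds, both can be made at least $N$. ∎

### A.4 Proof of Lemma 4.5

We may assume that $F$ is nonempty. Let $\delta=\min_F\Phi>0$ and $\varphi=\min\{\Phi,\delta\}$. On $F$ we have $P\varphi\le\delta=\varphi$. Outside $F$, Lemma 4.3 gives $P\varphi\le\min\{P\Phi,\delta\}\le\varphi$. Hence, at every state,
$$\varphi\ge P\varphi\ge P^2\varphi\ge\cdots.$$

By Lemma 4.4 and (4), each $z\in F$ can reach a state where $\varphi<\delta$, so $P^m\varphi(z)<\delta$ for some $m\ge1$. Since the sequence above is monotone and $F$ is finite, one $m$ works for all $z\in F$. Thus $\varphi-P^m\varphi$ is nonnegative everywhere and positive on $F$.

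For a constant $K>0$, put
$$\Psi=\Phi+K(\varphi+P\varphi+\dots+P^{m-1}\varphi),$$
so that $\Phi\le\Psi\le(1+Km)\Phi$. If $K$ is large enough, then at every state
$$\Psi-P\Psi=(\Phi-P\Phi)+K(\varphi-P^m\varphi)\ge4\theta^2\Phi.$$
Indeed, this holds outside $F$ by Lemma 4.3, and on the finite set $F$ by the choice of $K$. Hence $P\Psi\le\rho\Psi$ with $\rho=1-4\theta^2/(1+Km)$. Iterating,
$$\mathbb E\,\Phi(Z_t)\le\mathbb E\,\Psi(Z_t)\le\rho^t\,\Psi(0,0).\qquad∎$$

### A.5 Proof of Truthful Convergence (Theorem 4.1)

Choose $c>0$ so small that $\gamma=\rho e^{\theta c}<1$, and put $C=C_0e^{2\theta}$. Let $M_t$ be the margin of $Z_t$. By (4), Markov's inequality and Lemma 4.5,
$$\Pr\{M_t\le ct+1\}\le e^{\theta(ct+2)}\,\mathbb E\,\Phi(Z_t)\le C\gamma^t.\tag{5}$$

If $M_t>ct+1$, then $R_t$ and $S_t$ are nonzero and have a common sign $\sigma_t$. By (3), option $\sigma_t$ then has lead greater than $ct$ for both agents. Call $t\ge1$ *good* if $M_t>ct+1$ and both agents play option $\sigma_t$ in round $t+1$. By (5) and Assumption 3.4,
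$$\Pr\{t\text{ is not good}\}\le C\gamma^t+q_f(ct)+q_g(ct).$$

Suppose every $t\ge n$ is good. The integer $R_t$ moves by at most $1$ per round, so it cannot change sign without visiting $0$. Thus $\sigma_t$ is constant for $t\ge n$, and $T\le n$. A union bound now gives (2). The series in (2) converges by the integral test, so $\Pr\{T>n\}\to0$. Hence $T<\infty$ almost surely. ∎

**Remark A.1.** The bound (5) does not use Assumption 3.4. Summing it over $t\ge n$ shows that, almost surely, $M_t>ct+1$ for all large $t$. So without summability, full exploitation still implies that both agents' probabilities of playing one common option $\sigma$ tend to $1$ almost surely. This recovers the supplementary statement that follows Theorem 4.1 in [4].
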